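\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\step}[1]{\vspace{2mm}\noindent\underline{#1}\ \ }
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of base point freeness for lc threefolds over $\Fp$]
{A short proof of the base point free theorem for log canonical threefolds
over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

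\begin{document}

\begin{abstract}
Nakamura and Witaszek used the minimal model program to remove the bigness hypothesis
from the base point free theorem for log canonical threefolds over $\Fp$, for $p>5$.
Witaszek later treated $p>2$ by means of a canonical bundle formula.
We give a short proof, based on bend and break and the Riemann--Roch theorem,
which needs neither tool. It works for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to construct a morphism from a projective variety is to show that a nef divisor
is semiample. In characteristic zero, the base point free theorem does this for a nef divisor $D$
on a klt pair $(X,\Delta)$ such that $D-(K_X+\Delta)$ is nef and big (\cite[Theorem 3.3]{KM}).
Its proof relies on vanishing theorems which fail in characteristic $p$.

For threefolds over $\Fp$, Keel proved the theorem when $D$ is big and
$\lfloor\Delta\rfloor=0$ (\cite[Theorem 0.5]{Keel}).
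Martinelli, Nakamura and Witaszek extended his result to log canonical pairs.

\begin{theorem}[{\cite[Theorem 1.1]{MNW}}]\label{theorem:big}
Suppose that $(X,\Delta)$ is a projective log canonical threefold pair over $\Fp$,
and that $D$ is a $\mbQ$-Cartier $\mbQ$-divisor for which both $D$ and $D-(K_X+\Delta)$
are nef and big. Then $D$ is semiample.
\end{theorem}

The main theorem of Nakamura and Witaszek \cite[Theorem 1.2]{NW} says that $D$ need not be big
when $p>5$. Their proof rests on the three-dimensional minimal model program of \cite{HX},
\cite{Birkar} and \cite{BW}. It uses dlt modifications, flips, termination with scaling,
the bound on lengths of extremal rays, and the klt base point free theorem.
Witaszek \cite[Theorem 5]{Wit} then found a proof without flips, valid for $p>2$.
He constructs nef reduction maps over $\Fp$, bounds the nef dimension by
\cite[Theorem 1.4]{CTX}, and establishes a canonical bundle formula on a purely inseparable
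cover of the base. Both proofs quote Theorem \ref{theorem:big} for big $D$, and both use
a theorem on surfaces from \cite{MNW} (Theorem \ref{theorem:surface} below).

We start from the same two results and give a direct proof in every characteristic.
To our knowledge, the case $p=2$ is new.

\begin{theorem}[Main theorem]\label{theorem:main}
Let $p$ be any prime. Suppose that $(X,\Delta)$ is a projective log canonical threefold pair
over $\Fp$, and that $D$ is a nef $\mbQ$-Cartier $\mbQ$-divisor for which
$L:=D-(K_X+\Delta)$ is nef and big. Then $D$ is semiample.
\end{theorem}

\noindent
The proof uses no minimal model program for threefolds, no nef reduction map,
and no canonical bundle formula.
If $D$ is not big, bend and break gives a covering family of $D$-trivial curves.
It is then enough to find one surface which meets the general curve of the family
and on which $D$ is semiample.
To find it, we treat $(G,G')\mapsto D\cdot G\cdot G'$ like the intersection form of a ruled surface.
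The family gives a class $F$ of square zero, which we scale so that $M=L-F$ also has square zero.
Riemann--Roch applied to $M$ yields a surface of non-positive square,
which plays the role of a minimal section. Adjunction shows that $D$ is semiample on this surface.

Several ingredients come from earlier work. The existence of the $D$-trivial curves is due to
Cascini, Tanaka and Xu and, independently, to M\textsuperscript{c}Kernan (see \cite{CTX});
a proof by bend and break appears in \cite{Birkar}.
The descent of $D$ to the base of the family is standard (cf.\ \cite[Section 2]{Wit}).
We include proofs of both facts.
Testing semiampleness on a horizontal component of $\lfloor\Delta\rfloor$ is the last step of
the proof in \cite{NW}, and adjunction on a horizontal divisor is also central to \cite{Wit}.
The computation in our Case (C) follows \cite[Section 5]{Keel}.
What we add is the construction of the test surface, in Lemma \ref{lemma:RR} and in
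Steps 2 and 3 of the proof. For a different use of Riemann--Roch and a bound on $h^2$
in numerical dimension one, see the recent preprint \cite{Du}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Varieties are integral and defined over $\Fp$.
The normalisation of $T$ is denoted by $T^{\nu}$.
\item In a \emph{log pair} $(X,\Delta)$, the variety $X$ is normal, the $\mbQ$-divisor $\Delta$
is effective, and $K_X+\Delta$ is $\mbQ$-Cartier. For singularities of pairs we follow \cite{KM}.
\item Given a morphism $Y\to X$ and a $\mbQ$-Cartier $\mbQ$-divisor $G$ on $X$,
we write $G|_Y$ for its pullback. We call $G$ \emph{semiample} if a positive multiple
of it is Cartier and base point free.
\end{itemize}

\section{Preliminaries}

We collect here the results quoted in the proof, beginning with those on semiampleness.

\begin{proposition}\label{proposition:basic}
Let $D$ be a nef $\mbQ$-Cartier $\mbQ$-divisor on a projective variety $V$.
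Each of the following conditions implies that $D$ is semiample:
\begin{enumerate}
\item $D\equiv 0$ or $\dim V\le 1$ \textup{(\cite[Lemma 2.16]{Keel})};
\item $\dim V=2$ and $D^2>0$ \textup{(\cite[Theorem 2.9]{Artin}, \cite[Corollary 0.3]{Keel})};
\item $V$ is normal and $D|_Y$ is semiample for some proper surjection of varieties $Y\to V$
\textup{(cf.\ \cite[Lemma 2.10]{Keel})}.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.4]{MNW}}]\label{theorem:surface}
A nef Cartier divisor $D$ on a normal projective surface $S$ is semiample
if $D-(K_S+\Gamma)$ is nef for some effective $\mbQ$-divisor $\Gamma$.
\end{theorem}

We use bend and break in the form given by Miyaoka and Mori, and Fujita's vanishing theorem.

\begin{theorem}[{\cite{MM}, \cite[Theorem II.5.8]{Kol96}}]\label{theorem:MM}
Let $A$ be an ample divisor on a normal projective variety $X$, and let $C$ be a smooth
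projective curve in the smooth locus of $X$ with $K_X\cdot C<0$.
Then every point of $C$ lies on a rational curve $\ell\subset X$ with
\[
A\cdot \ell\le 2\dim X\,\frac{A\cdot C}{-K_X\cdot C}.
\]
\end{theorem}

\begin{theorem}[{\cite{Fujita}}]\label{theorem:Fujita}
Let $\mathcal F$ be a coherent sheaf and $H$ an ample Cartier divisor on a projective scheme $V$.
There is an integer $j_0$ such that $H^i(V,\mathcal F(jH+N))=0$ for all $i>0$, all $j\ge j_0$
and all nef Cartier divisors $N$.
\end{theorem}

We also recall two standard ways of producing an effective boundary.
First, if $S$ is a prime divisor of coefficient one in the boundary of a log pair $(X,\Delta)$,
then \emph{adjunction} gives $(K_X+\Delta)|_{S^\nu}\sim_{\mbQ}K_{S^\nu}+\Gamma$ with $\Gamma\ge0$
(\cite[Definition 4.2 and Proposition 4.5]{Kol13}).
Second, a normal excellent two-dimensional scheme $S$ has a \emph{minimal resolution} $Y\to S$,
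on which $K_Y$ is relatively nef (\cite[Theorem 2.25]{Kol13}).
If $\Gamma\ge0$ and $K_S+\Gamma$ is $\mbQ$-Cartier, the negativity lemma then gives
\begin{equation}\label{eq:minimal}
(K_S+\Gamma)|_Y=K_Y+\Gamma_Y\quad\text{with}\quad\Gamma_Y\ge0.
\end{equation}

\begin{lemma}\label{lemma:resolution}
Let $(X,\Delta)$ be a projective log pair of dimension three.
There is a projective resolution $\pi\colon W\to X$ such that, writing
$K_W+\Delta_W=\pi^*(K_X+\Delta)$, every component of $\Delta_W$ with negative coefficient
is mapped to a point.
\end{lemma}

\begin{proof}
There are finitely many singular points $\eta\in X$ of codimension two.
The minimal resolution of $\Spec\mcO_{X,\eta}$ carries an effective exceptional divisor
whose negative is relatively ample, so it is the blow-up of a subscheme supported at $\eta$.
Blow up $X$ along the closure of the union of these subschemes.
By \cite{CP}, the resulting threefold has a projective resolution $W$ which is an isomorphism
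over its regular locus. Thus $W\to X$ is the minimal resolution over every point of codimension two,
and \eqref{eq:minimal} applies.
\end{proof}

Finally, we record a consequence of Riemann--Roch on surfaces.

\begin{lemma}\label{lemma:RRsurface}
Let $D$ and $G$ be divisors on a smooth projective surface $S$.
If $D$ is nef and $(2G-K_S)\cdot D>0$, then $|G+nD|\ne\emptyset$ for $n\gg0$.
\end{lemma}

\begin{proof}
We have $\chi(G+nD)\ge\chi(G)+\frac n2(2G-K_S)\cdot D$, which tends to infinity.
Since $D$ is nef and $D\not\equiv0$, we also have $h^2(G+nD)=h^0(K_S-G-nD)=0$ for $n\gg0$.
\end{proof}

\section{Proof of the main theorem}

We need two lemmas. The first says that a non-big $D$ comes from a surface
after a generically finite cover.

\begin{lemma}\label{lemma:family}
Let $(X,\Delta)$ be a projective log pair of dimension three, and let $W\to X$ be a
projective resolution. Let $D$ be a nef Cartier divisor on $X$ such that $D^3=0$
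and $L=D-(K_X+\Delta)$ is big. Then there are surjective morphisms
\[
W\xleftarrow{\ \phi\ }U\xrightarrow{\ g\ }Z,
\]
where $U$ is a normal projective threefold and $Z$ is a smooth projective surface,
and a nef $\mbQ$-divisor $B$ on $Z$ such that $D|_U\sim_{\mbQ}g^*B$.
\end{lemma}

\begin{proof}
Write $L\sim_{\mbQ}\epsilon H+E$ with $H$ an ample Cartier divisor, $\epsilon\in\mbQ_{>0}$
and $E\ge0$. Fix an integer $n>36/\epsilon$ and set $A=nD+H$. Since $D^3=0$,
\[
nD\cdot A^2=2n^2D^2\cdot H+nD\cdot H^2\le 2H\cdot A^2 .
\]
Let $C$ be the intersection of two general members of a very ample multiple of $A$.
It is a smooth curve in the smooth locus of $X$, and it is not contained in $\Supp(\Delta+E)$.
Hence
\[
A\cdot C\le 3H\cdot C,\qquad
-K_X\cdot C\ge(\epsilon H-D)\cdot C\ge\Big(\epsilon-\frac2n\Big)H\cdot C
\ge\frac{\epsilon}{2}H\cdot C .
\]
By Theorem \ref{theorem:MM}, every point of $C$ lies on a rational curve $\ell$ with
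$A\cdot\ell\le36/\epsilon<n$. As $D$ is nef and Cartier, the inequality $A\cdot\ell<n$
forces $D\cdot\ell=0$.

The curves $C$ sweep out a dense subset of $X$, and the non-constant morphisms $\mbP^1\to X$
of $A$-degree less than $n$ form a scheme of finite type. We therefore obtain a variety $Z_0$
and a dominant family $\mbP^1\times Z_0\to X$ of non-constant morphisms of $D$-degree zero.
Cutting $Z_0$ by general hyperplanes, we may assume that it is a surface
(cf.\ \cite[Proposition IV.1.3]{Kol96}). After shrinking $Z_0$, it is smooth and the family
lifts to $W$, because the indeterminacy locus of the lift has dimension at most one.

The graphs of these morphisms define a map $Z_0\to\Hilb(\mbP^1\times W)$,
which extends to some smooth projective compactification $Z$ of $Z_0$.
Let $U$ be the normalisation of the induced flat family over $Z$, and let $\phi$ and $g$
be the projections. The generic fibre of $g$ is the projective line over the function field of $Z$,
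and all fibres are connected curves.

The divisor $D|_U$ is trivial on the generic fibre, and every prime divisor of $U$ which does not
dominate $Z$ maps onto a curve. We can therefore write
\[
D|_U\sim_{\mbQ}g^*B-V,
\]
where $V\ge0$ and $\Supp V$ does not contain the whole preimage of any curve in $Z$.
Suppose that $V\ne0$. The fibre over a general point of $g(\Supp V)$ meets $\Supp V$
and is not contained in it. By connectedness, some component $\ell'$ of this fibre
has the same two properties. Then $D|_U\cdot\ell'=-V\cdot\ell'<0$, which is impossible.
So $V=0$, and $B$ is nef because $D$ is.
\end{proof}

The second lemma is an analogue, for the form $D\cdot G\cdot G'$, of the fact that a nef divisor
on a surface with square zero and negative canonical degree has an effective multiple.

\begin{lemma}\label{lemma:RR}
Let $W$ be a smooth projective threefold and $H\subset W$ a smooth very ample divisor.
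Let $D$ be a nef divisor such that $D^2\cdot G=0$ for every divisor $G$,
and let $M$ be a $\mbQ$-divisor with
\[
D\cdot M^2=0,\qquad D\cdot M\cdot H>0,\qquad D\cdot M\cdot K_W<0 .
\]
Then $|mM+nD|\ne\emptyset$ for some positive integers $m$ and $n$ with $mM$ integral.
\end{lemma}

\begin{proof}
We may assume that $M$ is integral. By Riemann--Roch,
\[
\chi(mM+nD)=\chi(mM)+n\Big(-\frac m2\,D\cdot M\cdot K_W
+\frac1{12}\,D\cdot\big(K_W^2+c_2(W)\big)\Big).
\]
By Theorem \ref{theorem:Fujita}, there is a divisor $A$ on $H$ with $H^1(H,A+nD|_H)=0$
for all $n\ge0$. Fix $m$ so large that the coefficient of $n$ above is positive and
\[
\big(2(mM|_H-A)-K_H\big)\cdot D|_H>0 .
\]
Since $h^0\ge\chi-h^2$, it suffices to show that $h^2(W,mM+nD)$ is bounded as $n\to\infty$.

Set $G_j=mM+jH$ for $j\ge0$. By Lemma \ref{lemma:RRsurface}, there are an integer $n_j$
and an effective divisor $C_j$ on $H$ with $(G_j+n_jD)|_H\sim A+C_j$.
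Restricting to $C_j$ and using the choice of $A$, we get
\[
h^1(H,G_j+nD)\le h^1(C_j,G_j+nD)\qquad\text{for } n\ge n_j .
\]
The right-hand side is bounded in $n$. Indeed, Theorem \ref{theorem:Fujita} gives an effective
Cartier divisor $P$ on the curve $C_j$ with $H^1(C_j,G_j+nD+P)=0$ for all $n\ge0$,
so the right-hand side is at most the length of $P$.

Restriction to $H$ gives
\[
h^2(W,G_{j-1}+nD)\le h^2(W,G_j+nD)+h^1(H,G_j+nD).
\]
By Theorem \ref{theorem:Fujita} once more, there is a $j$ such that $h^2(W,G_j+nD)=0$
for all $n\ge0$. Descending induction on $j$ shows that $h^2(W,G_0+nD)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Theorem \ref{theorem:big}, we may assume that $D$ is not big, that is, $D^3=0$.
Replacing $D$ by a multiple adds a nef divisor to $L$, so we may also assume that $D$ is Cartier.
Suppose, for a contradiction, that $D$ is not semiample.

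Take $\pi\colon W\to X$ and $\Delta_W$ as in Lemma \ref{lemma:resolution},
and then $\phi$, $g$ and $B$ as in Lemma \ref{lemma:family}.
We keep the letters $D$ and $L$ for the pullbacks to $W$, and we let $\Theta$ be the
positive part of $\Delta_W$. By Proposition \ref{proposition:basic}(3), $B$ is not semiample.
Parts (1) and (2) of that proposition then give
\[
B\not\equiv0\qquad\text{and}\qquad B^2=0 .
\]

\step{Step 1.}
\emph{The intersection form.}
Let $R$ be the pushforward to $W$ of a general fibre of $g$.
Then $D\cdot R=0$, and $T\cdot R\ge0$ for every prime divisor $T\subset W$.
We call $T$ \emph{horizontal} if $T\cdot R>0$.
Since $L$ is big and $R\neq0$, we have $L\cdot R>0$.
For $\mbQ$-divisors $B_1,B_2$ on $Z$ and $G$ on $W$, we have
\begin{equation}\label{eq:projection}
g^*B_1\cdot g^*B_2\cdot\phi^*G=(B_1\cdot B_2)\,(G\cdot R).
\end{equation}
Define a symmetric bilinear form on $N^1(W)_{\mbR}$ by
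\[
\ip{G}{G'}=D\cdot G\cdot G'.
\]
We shall use the following facts.
\begin{itemize}
\item[(a)] $\ip{D}{G}=0$ and $\ip{K_W+\Theta+L}{G}=0$ for every $G$.
\item[(b)] $\ip{L}{T}\ge0$ and $\ip{T}{T'}\ge0$ for prime divisors $T\ne T'$.
\item[(c)] The form has at most one positive eigenvalue.
\item[(d)] If $T$ is horizontal, then $D|_{T^\nu}$ is not semiample.
\end{itemize}
The first half of (a) follows from \eqref{eq:projection} and $B^2=0$.
For the second half, note that $K_W+\Theta+L=D+(\Theta-\Delta_W)$, and that $D$ is trivial
on each component of $\Theta-\Delta_W$ by the choice of $\pi$.
Fact (b) holds because $D$ and $L$ are nef.
Fact (c) is the Hodge index theorem if $D$ is replaced by an ample $\mbQ$-divisor,
and it follows for $D$ by passing to the limit.
For (d), observe that some irreducible component $Y$ of $U\times_WT^\nu$ surjects onto $Z$.
If $D|_{T^\nu}$ were semiample, then so would be $B|_Y\sim_{\mbQ}D|_Y$,
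and hence also $B$, by Proposition \ref{proposition:basic}(3).

\step{Step 2.}
\emph{We split $L$ into two classes of square zero.}
Choose an irreducible curve $C\subset Z$ with $B\cdot C>0$, and set $F_0=\phi_*g^*C$.
By the projection formula and \eqref{eq:projection},
\begin{equation}\label{eq:F}
\ip{F_0}{G}=(B\cdot C)\,(G\cdot R)\qquad\text{for every } G.
\end{equation}
Each component $T$ of $F_0$ is the image of a surface $S\subset g^{-1}(C)$.
Since $B|_C$ is ample, $D|_{S^\nu}$ is semiample, and so is $D|_{T^\nu}$ by
Proposition \ref{proposition:basic}(3). By (d), $T$ is not horizontal.
Thus $F_0\cdot R=0$, and \eqref{eq:F} gives
\[
\ip{F_0}{F_0}=0\qquad\text{and}\qquad\ip{F_0}{L}>0 .
\]
For a small rational $\delta>0$, the divisor $L-\delta F_0$ is big, so (b) gives
$\ip{L}{L}\ge\delta\ip{L}{F_0}>0$.

Set $d=\frac12\ip{L}{L}$. Let $F$ be the positive rational multiple of $F_0$ with $\ip{F}{L}=d$,
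and let $M=L-F$. Then
\begin{equation}\label{eq:hyperbolic}
\ip{F}{F}=\ip{M}{M}=0,\qquad\ip{M}{F}=\ip{M}{L}=d>0 .
\end{equation}

\step{Step 3.}
\emph{There is a horizontal prime divisor $T$ with $\ip{M}{T}\le0$.}
Suppose instead that $\ip{M}{T}>0$ for every horizontal $T$.
If a prime divisor $T$ is not horizontal, then $\ip{M}{T}=\ip{L}{T}\ge0$ by \eqref{eq:F} and (b).
So every effective $\mbQ$-divisor $E$ satisfies $\ip{M}{E}\ge0$,
with strict inequality when $E\cdot R>0$.
In particular, $\ip{M}{H}>0$ for a smooth very ample divisor $H$, and by (a),
\[
\ip{M}{K_W}=-\ip{M}{L}-\ip{M}{\Theta}\le-d<0 .
\]
Lemma \ref{lemma:RR} now gives an effective divisor $E\sim mM+nD$ with $m>0$.
We have $E\cdot R=mL\cdot R>0$, and hence $\ip{M}{E}>0$.
But $\ip{M}{E}=0$ by (a) and \eqref{eq:hyperbolic}. This proves the claim.

\step{Step 4.}
\emph{For $T$ as in Step 3, the divisor $D|_{T^\nu}$ is semiample.}
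The coefficients of $\Delta$ are at most one, so there are three cases.

\step{Case (A).}
Suppose that $\dim\pi(T)\le1$. Then $D|_{\pi(T)}$ is semiample by
Proposition \ref{proposition:basic}(1), and so is its pullback to $T^\nu$.

\step{Case (B).}
Suppose that $S=\pi(T)$ is a divisor of coefficient one in $\Delta$.
By adjunction, $D|_{S^\nu}-(K_{S^\nu}+\Gamma)\sim_{\mbQ}L|_{S^\nu}$ for some $\Gamma\ge0$.
As $L$ is nef, $D|_{S^\nu}$ is semiample by Theorem \ref{theorem:surface},
and so is its pullback to $T^\nu$.

\step{Case (C).}
Suppose that $\pi(T)$ is a divisor of coefficient $a$ in $\Delta$, where $0\le a<1$.
By \eqref{eq:hyperbolic}, the class
\[
T-\frac{\ip{F}{T}}{d}\,M-\frac{\ip{M}{T}}{d}\,F
\]
is orthogonal to $M$ and $F$, hence to $L$. Since $\ip{L}{L}>0$, its square is non-positive by (c).
In other words,
\[
\ip{T}{T}\le\frac2d\,\ip{M}{T}\,\ip{F}{T}.
\]
Here $\ip{M}{T}\le0$, and $\ip{F}{T}>0$ by \eqref{eq:F}. Thus $\ip{T}{T}\le0$.
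If equality holds, then $\ip{M}{T}=0$, and so $\ip{L}{T}=\ip{F}{T}>0$.
In either case, (a) and (b) give
\[
\ip{K_W+T}{T}=(1-a)\ip{T}{T}-\ip{L}{T}-\ip{\Theta-aT}{T}<0 .
\]
Let $Y$ be the minimal resolution of $T^\nu$. By adjunction and \eqref{eq:minimal},
we have $(K_W+T)|_Y\sim_{\mbQ}K_Y+\Gamma_Y$ with $\Gamma_Y\ge0$. Therefore
\[
K_Y\cdot D|_Y\le\ip{K_W+T}{T}<0 .
\]
By Lemma \ref{lemma:RRsurface} with $G=-K_Y$, there are $n>0$ and $\Gamma'\ge0$ such that
$nD|_Y\sim K_Y+\Gamma'$. Hence $D|_Y$ is semiample by Theorem \ref{theorem:surface},
and so is $D|_{T^\nu}$ by Proposition \ref{proposition:basic}(3).

\vspace{2mm}
Since $T$ is horizontal, Step 4 contradicts (d). Hence $D$ is semiample.
\end{proof}

\begin{remark}
When $D$ is not big, log canonicity was used only to know that the coefficients of $\Delta$
are at most one. For such $D$, Theorem \ref{theorem:main} therefore holds for every
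projective log pair of dimension three with this property.
\end{remark}

\begin{remark}
The morphism $\phi$ may be inseparable, as it is for a wild conic bundle in characteristic two.
This does no harm, because we never compare $K_W$ with $K_U$ or $K_Z$.
That is why the proof needs no canonical bundle formula and no condition on $p$.
\end{remark}

\begin{thebibliography}{MNW15}

\bibitem[Art62]{Artin}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces},
Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Bir16]{Birkar}
C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 169--212.

\bibitem[BW17]{BW}
C.~Birkar and J.~Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$},
Adv. Math. \textbf{313} (2017), 62--101.

\bibitem[CTX15]{CTX}
P.~Cascini, H.~Tanaka and C.~Xu, \emph{On base point freeness in positive characteristic},
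Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1239--1272.

\bibitem[CP08]{CP}
V.~Cossart and O.~Piltant,
\emph{Resolution of singularities of threefolds in positive characteristic, I and II},
J. Algebra \textbf{320} (2008), 1051--1082, and \textbf{321} (2009), 1836--1976.

\bibitem[Du26]{Du}
X.~Du, \emph{Negative powers of nef line bundles and threefold abundance},
preprint (2026), arXiv:2612.03310.

\bibitem[Fuj83]{Fujita}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles},
Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[HX15]{HX}
C.~D.~Hacon and C.~Xu,
\emph{On the three dimensional minimal model program in positive characteristic},
J. Amer. Math. Soc. \textbf{28} (2015), 711--744.

\bibitem[Kee99]{Keel}
S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic},
Ann. of Math. (2) \textbf{149} (1999), 253--286.

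\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[MNW15]{MNW}
D.~Martinelli, Y.~Nakamura and J.~Witaszek,
\emph{On the basepoint-free theorem for log canonical threefolds over the algebraic closure
of a finite field}, Algebra Number Theory \textbf{9} (2015), 725--747.

\bibitem[MM86]{MM}
Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness},
Ann. of Math. (2) \textbf{124} (1986), 65--69.

\bibitem[NW17]{NW}
Y.~Nakamura and J.~Witaszek,
\emph{On the base point free theorem and Mori dream spaces for log canonical threefolds
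over the algebraic closure of a finite field}, Math. Z. \textbf{287} (2017), 1343--1353.

\bibitem[Wit21]{Wit}
J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic},
Math. Ann. \textbf{381} (2021), 1309--1344. Numbering as in arXiv:1711.04380.

\end{thebibliography}

\end{document}
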